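\documentclass[a4paper,oneside,10pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\wt}{\widetilde}
\title{A short proof of quasi-continuity and of the Choquet property
in the complex Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Vigny proved that the functions of the complex Sobolev space $W^*$ are
quasi-continuous, and that the functional capacity of $W^*$ is a Choquet
capacity whose null sets are the pluripolar sets. We give a short proof of
these results, on compact K\"ahler manifolds and on bounded open sets of
$\mathbb{C}^k$. It rests on one integration by parts, which yields a weighted
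comparison inequality for Monge-Amp\`ere measures. With an exponential weight,
this inequality shows directly that convolutions converge in capacity. The
proof needs no Dirichlet spaces, no induction and no preliminary treatment of
bounded functions.
\end{abstract}

\section{Introduction}
A function in $W^{1,2}$ has a quasi-continuous representative, and the capacity
defined by the Sobolev norm detects polar sets. The usual proofs of these facts
use the density of smooth functions and the geometry of Hilbert spaces. In
several complex variables the negligible sets are the pluripolar ones, and they
are measured by the capacity of Bedford and Taylor \cite{BT}. The matching
function space was introduced by Dinh and Sibony \cite{DS}.\\

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $k$, or a bounded
open set of $\mathbb{C}^k$. A real function $\varphi\in W^{1,2}(X)$ belongs to
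$W^*$ if
\begin{equation}\label{def}
i\partial\varphi\wedge\bar\partial\varphi\leq T
\end{equation}
for some positive closed $(1,1)$-current $T$ whose mass
$m(T):=\int_X T\wedge\omega^{k-1}$ is finite. One sets
$\|\varphi\|_*^2:=\|\varphi\|_{L^2}^2+\inf m(T)$, the infimum being over all
such $T$. The functional capacity of a set $E\subset X$ is
$$C(E):=\inf\big\{\|\varphi\|_*^2,\ \varphi\in L(E)\big\},$$
where $L(E)$ consists of the $\varphi\leq0$ in $W^*$ with $\varphi\leq-1$ almost
everywhere near $E$. In dimension at least two, smooth functions are not dense
in $W^*$ and the space is not reflexive. Vigny \cite[Theorems 22, 28, 30]{Vig}
proved that the classical results hold nevertheless:
\begin{itemize}
\item each function of $W^*$ has a quasi-continuous representative, unique up to
a pluripolar set (theorem \ref{qc} below);
\item $C$ is comparable with the Bedford-Taylor capacity (theorem \ref{compare});
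\item $C$ is a Choquet capacity which vanishes exactly on pluripolar sets
(theorem \ref{choquet}).
\end{itemize}
We reprove the three statements, in both the compact and the local case.\\

The proof in \cite{Vig} embeds $W^*$ in the Dirichlet spaces of a family of
currents. It obtains quasi-continuity, through several inductions, when $\varphi$
and the potential of $T$ are bounded, and then removes these two assumptions in
turn. The Choquet property uses in addition the description of pluripolar sets
by Fukushima and Okada \cite{FO}. Dinh, Marinescu and Vu
\cite[Theorem 2.10]{DMV} gave a second proof of quasi-continuity, which shows
that convolutions converge in capacity. It goes through a chain of integral
estimates, proved by induction on the number of singular factors in a
Monge-Amp\`ere product, and through a cut-off built from the potential of $T$.
Recently Nguyen \cite{Ng} refined these estimates and simplified that proof. He
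also established the local Choquet property, following Vigny's strategy. See
\cite{NT} for the compact case, and \cite{VV} for the finer question of Lebesgue
points, which we do not consider.\\

We replace all these estimates by lemma \ref{key}, which compares two
Monge-Amp\`ere measures against a weight $F^2$, with an error quadratic in $dF$.
The main point is to take $F=e^{\lambda\arctan f}$, where $f$ is a difference of
two convolutions of $\varphi$. If we add a multiple of order $\lambda^2$ of the
potential of $T$ to the plurisubharmonic (psh) function which tests the
capacity, the error is absorbed by the left-hand side. This costs a factor
$\lambda^{2k}$, whereas the weight gains a factor exponential in $\lambda$ on
$\{f>\delta\}$. Convergence in capacity follows at once, whether or not $\varphi$
and the potential are bounded. The same lemma with $F=f$ gives the other two
statements.

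The identity behind lemma \ref{key} is the one in Caccioppoli's inequality, and
exponential weights are used in a similar way in the linear theory by Agmon
\cite{Ag} and Davies \cite{Da}. Comparison principles with psh weights go back to
Xing \cite{Xi}. The only outside results we need, apart from elementary Sobolev
theory, are classical facts on psh functions, none of which involves $W^*$.

Section \ref{setting} lists these facts. Section \ref{values} contains the new
argument. In section \ref{capacity} we deduce the properties of $C$; the
deductions there are essentially those of \cite{Vig}, and are written out for
completeness.

\section{General setting}\label{setting}
\subsection{Definitions and first results}
We put $d^c:=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$
and $d\varphi\wedge d^c\varphi=i\partial\varphi\wedge\bar\partial\varphi$. We
normalize $\omega$ by $\int_X\omega^k=1$; in the local case it is a multiple of
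the Euclidean form. Since $-1\in L(E)$, we have $C\leq1$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For $\varphi,\phi\in W^*$, we have
$\|\varphi\pm\phi\|_*^2\leq2\|\varphi\|_*^2+2\|\phi\|_*^2$ and
$\|\min(\varphi,\phi)\|_*^2\leq\|\varphi\|_*^2+\|\phi\|_*^2$.
\item A bounded sequence $(\varphi_n)$ in $W^*$ has a subsequence converging in
$L^2_{loc}$ to some $\varphi\in W^*$ with $\|\varphi\|_*\leq\liminf\|\varphi_n\|_*$.
\end{enumerate}
\end{lemma}
\emph{Proof.} The first item follows from the parallelogram identity, and from
the fact that $d\min(\varphi,\phi)$ equals $d\varphi$ or $d\phi$ at almost every
point. For the second one, choose currents $T_n$ in (\ref{def}) for $\varphi_n$,
of mass within $1/n$ of the infimum. Along a subsequence realizing the lower
limit, $T_n\to T$ weakly, and $\varphi_n\to\varphi$ weakly in $W^{1,2}$, hence in
$L^2_{loc}$ by Rellich's theorem. For a positive test form $\Theta$, the map
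$\phi\mapsto\int d\phi\wedge d^c\phi\wedge\Theta$ is convex and continuous on
$W^{1,2}$, so it is weakly lower semi-continuous. Thus (\ref{def}) holds for
$\varphi$ and $T$. The mass and the $L^2$ norm are also weakly lower
semi-continuous. $\Box$\\

We will work in \emph{coordinate balls}. This means that $B_R:=\{|z|<R\}$ in a
chart of $X$ defined near $\overline{B_4}$ (an affine chart in the local case).
Restriction is a bounded map from $W^*(X)$ to $W^*(B_4)$. The function
$\rho:=|z|^2-4$ satisfies
$$\rho\geq-4,\qquad \rho\leq-3\ \text{ on }\overline{B_1},\qquad
\rho\geq0\ \text{ outside }B_2.$$
For $0<s\leq1/2$, a subscript $s$ denotes convolution with a standard radial
kernel supported in $B_s$. If $v$ is psh on $B_4$, then $v_s$ is smooth and psh
near $\overline{B_3}$, and decreases to $v$ as $s$ decreases to $0$. For a constant
vector $\xi$, Jensen's inequality gives
$|\partial_\xi\varphi_s|^2\leq(|\partial_\xi\varphi|^2)_s$. So (\ref{def}) implies
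\begin{equation}\label{conv}
d\varphi_s\wedge d^c\varphi_s\leq T_s\quad\text{on }B_3.
\end{equation}

\subsection{Classical facts on capacities}
Let $\mathcal P$ be the set of psh functions $h$ on $B_4$ with $-1\leq h\leq0$.
For a Borel set $E\subset B_4$, let
$$\capa(E):=\sup_{h\in\mathcal P}\int_E(dd^ch)^k.$$
The Bedford-Taylor capacity $\capa_X$ of $X$ is defined by the same formula with
$X$ in place of $B_4$. In the compact case one takes $h$ $\omega$-psh and the
measure $(\omega+dd^ch)^k$. These capacities are countably subadditive. A star
denotes the outer capacity. We say that a property holds
\emph{quasi-everywhere} (q.e.) if it holds outside a pluripolar set. A real
function on an open set $V\subset X$ is \emph{quasi-continuous} if there are open
sets $G\subset V$ with $\capa_X(G)$ arbitrarily small such that its restriction to
$V\setminus G$ is continuous.

Facts (F1) to (F4) can be found in \cite{BT} and \cite{GZ2}. The letter $c$ stands
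for constants depending only on $k$.
\begin{itemize}
\item[(F1)] (Chern-Levine-Nirenberg) If $u_1,\dots,u_k$ are psh on $B_3$ with
$|u_j|\leq M$, and $T$ is a positive closed $(1,1)$-form of mass $m$ on $B_3$, then
$$\int_{B_2}dd^cu_1\wedge\dots\wedge dd^cu_k\leq cM^k,\qquad
\int_{B_2}T\wedge dd^cu_2\wedge\dots\wedge dd^cu_k\leq cM^{k-1}m.$$
\item[(F2)] For bounded psh functions, the currents
$u_0\,dd^cu_1\wedge\dots\wedge dd^cu_j$ are weakly continuous along decreasing
sequences.
\item[(F3)] If $v$ is psh on $B_4$, there are open sets $G$ with $\capa(G)$
arbitrarily small such that $v$ is finite and continuous on
$\overline{B_1}\setminus G$.
\item[(F4)] For $E\subset B_1$, let $u_E$ be the upper semi-continuous
regularization of the supremum of the $h\in\mathcal P$ equal to $-1$ on $E$. Then
$u_E\in\mathcal P$ and $\capa^*(E)=\int(dd^cu_E)^k$. This number is zero if and only
if $E$ is pluripolar, and it equals $\capa(E)$ if $E$ is Borel.
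\item[(F5)] On Borel subsets of $B_1$, each of $\capa$ and $\capa_X$ is at most a
constant times the other. See \cite{Ko} for compact $X$. In the local case,
restrict the test functions to $B_4$ for one inequality, and extend
$\max(h,\rho)$ by $\rho$ for the other.
\item[(F6)] (\cite{GZ1}, after \cite{AT}) Let $X$ be compact. Then
$\capa_X^*=\capa_X$ on Borel sets, and the $\omega$-psh functions with supremum $0$
are bounded in $L^1$. For each nonempty open set $G$, there is a bounded
$\omega$-psh function $V_G\geq0$, vanishing on $G$, with
$1+\sup V_G\geq\capa_X(G)^{-1/k}$.
\end{itemize}
By (F4), (F5) and subadditivity, a pluripolar subset of $X$ lies in open sets with
$\capa_X$ arbitrarily small.

\section{Pointwise values}\label{values}
\subsection{A weighted comparison inequality}
\begin{lemma}\label{key}
Let $u,w$ be bounded psh functions on $B_3$ and $a>0$. Assume that $u\leq w+a$ on
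$B_3$ and $u\leq w$ outside $B_2$. Put
$$g:=\max(u-w,0),\qquad S:=\sum_{j=0}^{k-1}(dd^cu)^j\wedge(dd^cw)^{k-1-j}.$$
Then for every smooth real function $F$ on $B_3$,
$$\int gF^2(dd^cu)^k\leq\int gF^2(dd^cw)^k+a\int g\,dF\wedge d^cF\wedge S.$$
\end{lemma}
\emph{Proof.} Suppose first that $u$ and $w$ are smooth. Then $g$ is Lipschitz with
compact support, and $(dd^cu)^k-(dd^cw)^k=dd^c(u-w)\wedge S$. Almost everywhere,
$dg=d(u-w)$ on $\{g>0\}$ and $dg=0$ on $\{g=0\}$. Stokes' formula gives
\begin{align*}
\int gF^2\,dd^c(u-w)\wedge S&=-\int d(gF^2)\wedge d^cg\wedge S\\
&=\int g^2\,dF\wedge d^cF\wedge S-\int d(gF)\wedge d^c(gF)\wedge S.
\end{align*}
The last integral is nonnegative and $g^2\leq ag$, so the inequality holds. In
general, apply this to $u_s$ and $w_s$. The function $\max(u_s,w_s)-w_s$ is at most
$a$ and vanishes outside $B_{2+s}$, and (F2) lets us pass to the limit $s\to0$.
$\Box$

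\subsection{Quasi-continuity}
The next proposition is the heart of the matter. Its statement is contained in
\cite{DMV}.
\begin{proposition}\label{cauchy}
For $\varphi\in W^*(B_4)$ and $\delta>0$, we have
$$\lim_{s,t\to0}\capa\big(B_1\cap\{|\varphi_s-\varphi_t|>2\delta\}\big)=0.$$
\end{proposition}
\emph{Proof.} Write the current in (\ref{def}) as $T=dd^cv$ with $v$ psh on $B_4$.
Given $\varepsilon>0$, choose by (F3) an open set $G$ with $\capa(G)<\varepsilon$
such that $v$ is finite and continuous on $K:=\overline{B_1}\setminus G$. Choose
$M\geq1$ with $v\geq-M$ on $K$ and $v\leq M$ on $B_{7/2}$.

Fix $\lambda\geq1$ and put $N:=2^{k+3}\lambda^2$. By Dini's theorem, there is $r$
such that the smooth psh function $\theta:=(\max(v,-M))_r$ satisfies
$\theta\leq v+1/N$ on $K$. Although $\theta$ depends on $\lambda$, we always have
$|\theta|\leq M$ on $B_3$. For $s,t\leq r$, put
$$f:=\frac{\varphi_s-\varphi_t}2,\qquad\psi:=\frac{v_s+v_t}2,\qquad
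F:=e^{\lambda\arctan f}.$$
Then $v\leq\psi\leq\theta$. By (\ref{conv}) we have $df\wedge d^cf\leq dd^c\psi$, hence
$dF\wedge d^cF\leq\lambda^2F^2dd^c\psi$.

Let $h\in\mathcal P$. We apply lemma \ref{key} to
$$w:=2(\rho+N\theta),\qquad u:=h+N\psi+\frac w2.$$
The difference $u-w=h-\rho-N(\theta-\psi)$ is at most $4$ on $B_3$, at most $0$
outside $B_2$, and at least $1$ on $K$. So we can take $a=4$, and $g\geq1$ on $K$.
The definition of $u$ shows that
$$dd^ch\leq dd^cu,\qquad dd^cw\leq2\,dd^cu,\qquad N\,dd^c\psi\leq dd^cu.$$
Therefore $S\leq2^k(dd^cu)^{k-1}$, and
$$4\,dF\wedge d^cF\wedge S\leq\frac{2^{k+2}\lambda^2}{N}F^2(dd^cu)^k
=\frac12F^2(dd^cu)^k.$$
The error term of the lemma is thus at most half of its left-hand side, and we get
$$\int_KF^2(dd^ch)^k\leq\int gF^2(dd^cu)^k\leq2\int gF^2(dd^cw)^k
\leq8\int_{B_2}F^2(dd^cw)^k.$$
The last integral does not involve $h$. Taking the supremum over $h$ gives
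$$\capa\big(K\cap\{f>\delta\}\big)\leq
8e^{-2\lambda\arctan\delta}\int_{B_2}F^2(dd^cw)^k.$$
Now let $s,t\to0$. The smooth form $(dd^cw)^k$ stays fixed, $f\to0$ in $L^2(B_2)$,
and $F$ is uniformly bounded. So the integral tends to $\int_{B_2}(dd^cw)^k$, which
is at most $c(M\lambda^2)^k$ by (F1). Hence
$$\limsup_{s,t\to0}\capa\big(B_1\cap\{f>\delta\}\big)\leq
\varepsilon+cM^k\lambda^{2k}e^{-2\lambda\arctan\delta}.$$
We let $\lambda\to\infty$ and then $\varepsilon\to0$. Exchanging $s$ and $t$ takes
care of the set $\{f<-\delta\}$. $\Box$\\

Uniqueness of the representative comes from a standard argument (compare
\cite{Ki} and \cite{Vig}). The \emph{pluri-fine topology} is the one generated by
the psh functions.
\begin{lemma}\label{unique}
Let $\phi$ be quasi-continuous on an open set $V\subset X$. Then $\phi$ is
pluri-finely continuous at quasi-every point of $V$. If $\phi\leq0$ almost
everywhere, then $\phi\leq0$ q.e.
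\end{lemma}
\emph{Proof.} We may assume $V=B_1$. Let $G\subset B_1$ be an open set with
$\capa(G)<\varepsilon$ such that $\phi$ is continuous on $B_1\setminus G$. The set
$H:=B_1\cap\{u_G=-1\}$ contains $G$ and $u_H=u_G$, so $\capa^*(H)<\varepsilon$ by (F4).
It is enough to see that both conclusions hold outside $H$. The first one does,
because $B_1\setminus H$ is pluri-finely open and disjoint from $G$. If $\phi\leq0$
almost everywhere, the set $G\cup\{\phi>0\}$ is open and differs from $G$ by a
Lebesgue null set. So $u_G=-1$ almost everywhere on it, and then everywhere on it
by the submean inequality. Thus $\{\phi>0\}\subset H$. $\Box$

\begin{theorem}\label{qc}
Every $\varphi\in W^*(X)$ has a quasi-continuous Borel representative
$\wt\varphi$. It is pluri-finely continuous outside a pluripolar set, and any
other quasi-continuous representative agrees with it q.e.
\end{theorem}
\emph{Proof.} In a coordinate ball, proposition \ref{cauchy} gives a sequence
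$s_n\to0$ such that the open sets
$G_n:=B_1\cap\{|\varphi_{s_{n+1}}-\varphi_{s_n}|>2^{-n}\}$ have
$\capa(G_n)\leq2^{-n}$. For each $m$, the sequence $(\varphi_{s_n})$ converges
uniformly on $B_1\setminus\bigcup_{n\geq m}G_n$. Let $\wt\varphi$ be its limit where
a finite limit exists, and $0$ elsewhere. This is a quasi-continuous Borel function,
and
\begin{equation}\label{qe}
\varphi_{s_n}\to\wt\varphi\quad\text{q.e. on }B_1.
\end{equation}
Since $\varphi_s\to\varphi$ in $L^2(B_1)$, it represents $\varphi$.

Cover $X$ by a sequence of such balls $B_1$, and use at each point the
representative of the first ball which contains it. By lemma \ref{unique}, the
local representatives agree outside a pluripolar set $P$. Remove an open
neighborhood of $P$ with $\capa_X<\varepsilon$. Remove also, from the $j$-th ball, an
open set with $\capa_X<2^{-j}\varepsilon$ outside which the $j$-th representative is
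continuous. The glued function is continuous on what remains. The other assertions
follow from lemma \ref{unique}. $\Box$

\subsection{An integral estimate and pointwise convergence}
We now use lemma \ref{key} a second time. The measures $(dd^ch)^k$,
$h\in\mathcal P$, do not charge pluripolar sets, so we can integrate $\wt\varphi$
against them.
\begin{proposition}\label{sobolev}
Let $\varphi\in W^*(X)$, $h\in\mathcal P$ and $0<\eta\leq1$. Let $\theta$ be a smooth
psh function on $B_3$ with $h\leq\theta\leq0$. Then
$$\int_{B_1\cap\{\theta-h\leq\eta\}}\wt\varphi^{\,2}(dd^ch)^k\leq
2\int_{B_2}\varphi^2\big(dd^c(\theta+\eta\rho)\big)^k
+c\,\eta\,\|\varphi\|_{W^*(B_4)}^2.$$
\end{proposition}
\emph{Proof.} Let $T$ satisfy (\ref{def}) on $B_4$. We apply lemma \ref{key} with
$u=h$, $w=\theta+\eta\rho$, $a=4\eta$ and $F=\varphi_s$. We have $g\leq4\eta$
everywhere, and $g\geq2\eta$ on $D:=B_1\cap\{\theta-h\leq\eta\}$. Using (\ref{conv})
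and dividing by $2\eta$, we obtain
$$\int_D\varphi_s^2(dd^ch)^k\leq2\int_{B_2}\varphi_s^2(dd^cw)^k
+8\eta\int_{B_2}T_s\wedge S.$$
Since $|u|,|w|\leq5$ on $B_3$, (F1) bounds the last integral by $c$ times the mass
of $T$ on $B_4$. We conclude by (\ref{qe}) and Fatou's lemma. $\Box$\\

Two choices of $\theta$ give the two facts needed in the next section. Versions of
both appear in \cite{Vig} and \cite{DMV}; the idea of comparing $h$ with its
convolutions is also used in \cite{DMV}.
\begin{corollary}\label{pointwise}
\begin{enumerate}
\item For $\varphi\in W^*(X)$ and $h\in\mathcal P$, we have
$\int_{B_1}\wt\varphi^{\,2}(dd^ch)^k\leq c\|\varphi\|_{W^*(B_4)}^2$.
\item If $(\varphi_n)$ is bounded in $W^*(X)$ and converges to $\varphi\in W^*(X)$ in
$L^2_{loc}$, then $\liminf_n|\wt\varphi_n-\wt\varphi|=0$ q.e.
\end{enumerate}
\end{corollary}
\emph{Proof.} For the first item, take $\theta=0$ and $\eta=1$. For the second one,
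let $\ell:=\liminf_n|\wt\varphi_n-\wt\varphi|^2$, and apply the proposition to
$\varphi_n-\varphi$ with $\theta=h_r$. The first term on the right tends to $0$ as
$n\to\infty$. By Fatou's lemma,
$$\int_{B_1\cap\{h_r-h\leq\eta\}}\ell\,(dd^ch)^k\leq A\eta,$$
with $A$ independent of $r$ and $\eta$. The domain of integration increases to $B_1$
as $r$ decreases to $0$. Letting $r\to0$ and then $\eta\to0$, we find
$\int_{B_1}\ell\,(dd^ch)^k=0$ for every $h\in\mathcal P$. So the Borel set
$B_1\cap\{\ell>0\}$ has capacity zero, and is pluripolar by (F4). $\Box$

\section{Functional capacity}\label{capacity}
For $E\subset X$, define
$$\wt L(E):=\big\{\varphi\in W^*,\ \varphi\leq0,\
\wt\varphi\leq-1\text{ q.e. on }E\big\}.$$
Lemma \ref{unique} shows that $L(E)\subset\wt L(E)$. We first compare $C$ with
$\capa_X$. The exponent $1/k$ below is due to \cite{DKN} in the compact case and to
\cite{Ng} in the local case.
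\begin{theorem}\label{compare}
There is a constant $A$ such that $C(E)\leq A\capa_X(E)^{1/k}$ for all Borel sets
$E\subset X$. In particular, $\wt\varphi$ is also quasi-continuous with respect to
$C$. For each compact set $K\subset X$, there is a constant $A_K$ such that
$\capa_X(E)\leq A_KC(E)$ for all Borel sets $E\subset K$. When $X$ is compact, one
may take $K=X$.
\end{theorem}
\emph{Proof.} For $\varphi\in L(E)$, the first item of corollary \ref{pointwise}
gives $\capa(E\cap B_1)\leq c\|\varphi\|^2_{W^*(B_4)}$. Covering $K$ by finitely many
balls $B_1$ and using (F5), we get the second inequality.

We turn to the first one, and write $A$ for various constants depending only on
$(X,\omega)$. Suppose that $X$ is compact. By (F6), it suffices to prove that
$C(G)\leq A/(1+M)$ for $G$ open and nonempty, where $M:=\sup V_G$. As $C\leq1$, we may
assume $M\geq1$. The function $\phi:=V_G/M-1$ takes values in $[-1,0]$ and equals $-1$
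on $G$. Since $dd^c\phi\geq-\omega/M$, we have
$$d\phi\wedge d^c\phi=\tfrac12dd^c(1+\phi)^2-(1+\phi)\,dd^c\phi
\leq\tfrac12dd^c(1+\phi)^2+\frac\omega M.$$
The current on the right is closed and has mass $1/M$. Moreover
$\|\phi\|_{L^2}^2\leq M^{-1}\|V_G-M\|_{L^1}\leq A/M$ by (F6). So $\phi\in L(G)$ and
$C(G)\leq A/M$.

If $X$ is a bounded open set, we may view it as a subset of a coordinate ball $B_1$
of $\mathbb{P}^k$. Restriction from $W^*(\mathbb{P}^k)$ to $W^*(X)$ is bounded. The
compact case and (F5) then give
$C(E)\leq A\capa_{\mathbb{P}^k}(E)^{1/k}\leq A\capa(E)^{1/k}$, and
$\capa(E)\leq\capa_X(E)$ because $X\subset B_4$. $\Box$

\begin{theorem}\label{choquet}
For every set $E\subset X$,
\begin{equation}\label{min}
C(E)=\min\big\{\|\varphi\|_*^2,\ \varphi\in\wt L(E)\big\},
\end{equation}
and $C(E)=0$ if and only if $E$ is pluripolar. The set function $C$ is countably
subadditive and is a Choquet capacity: it is monotone,
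$C(\bigcap K_n)=\lim C(K_n)$ for decreasing sequences of compact sets, and
$C(\bigcup E_n)=\lim C(E_n)$ for increasing sequences of arbitrary sets.
\end{theorem}
\emph{Proof.} Monotonicity is clear. So is the statement on compact sets, since a
neighborhood of $\bigcap K_n$ contains $K_n$ for $n$ large.

We claim that $C(E)\leq\|\varphi\|_*^2$ for all $\varphi\in\wt L(E)$. Let
$\varepsilon>0$. By theorems \ref{qc} and \ref{compare}, there is an open set $G$ with
$C(G)<\varepsilon$, containing the pluripolar set $E\cap\{\wt\varphi>-1\}$, such that
$\wt\varphi$ is continuous on $X\setminus G$. Take $\phi\in L(G)$ with
$\|\phi\|_*^2<\varepsilon$. The set $G\cup\{(1+\varepsilon)\wt\varphi<-1\}$ is open and
contains $E$, so $\min((1+\varepsilon)\varphi,\phi)\in L(E)$. Lemma \ref{basic} gives
$C(E)\leq(1+\varepsilon)^2\|\varphi\|_*^2+\varepsilon$, and the claim follows.

Now let $E_n$ increase to $E$, and choose $\varphi_n\in L(E_n)$ with
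$\|\varphi_n\|_*^2\leq C(E_n)+1/n$. By lemma \ref{basic}, a subsequence converges in
$L^2_{loc}$ to some $\varphi\leq0$ in $W^*$ with $\|\varphi\|_*^2\leq\lim C(E_n)$. At
quasi-every point of $E$, we have $\wt\varphi_n\leq-1$ for all large $n$. By the second
item of corollary \ref{pointwise}, $\varphi\in\wt L(E)$. The claim yields
$$C(E)\leq\|\varphi\|_*^2\leq\lim C(E_n)\leq C(E).$$
This proves continuity along increasing sequences. For the constant sequence $E_n=E$,
it proves (\ref{min}). By (\ref{min}), $C(E)=0$ if and only if $0\in\wt L(E)$, which
means that $E$ is pluripolar. Finally, $C$ is finitely subadditive by the estimate for
the minimum in lemma \ref{basic}, hence countably subadditive by continuity along
increasing sequences. $\Box$

\end{document}
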